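\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\meg}{\geqslant}
\newcommand{\mik}{\leqslant}
\newcommand{\con}{\smallfrown}

\begin{document}

\title[Dense subsets of products of finite sets]{A Short Proof of the Density Theorem for Products of Finite Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Todorcevic and Tyros proved that if the finite sets $H_q$ grow fast enough in terms of $\delta$ and $(m_q)_q$, and if $D_k\subseteq\prod_{q<k}H_q$ has density at least $\delta$ for infinitely many $k$, then there are $m_q$-element sets $I_q\subseteq H_q$ with $\prod_{q<k}I_q\subseteq D_k$ for infinitely many $k$. We give a proof consisting of one averaging inequality and one recursion on the coordinates. It also lowers the required growth from tower type to doubly exponential when $(m_q)_q$ is bounded.
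\end{abstract}
\maketitle

\section{Introduction}

The density version of a partition theorem asserts that the structure found in some color class is present in every sufficiently dense set. The theorems of Szemer\'edi \cite{Sz} and of Furstenberg and Katznelson \cite{FK} are classical finite examples, and the density Halpern--L\"auchli theorem of Dodos, Kanellopoulos and Karagiannis \cite{DKK} is an infinite one. This note concerns another infinite example. By a result of Di Prisco, Llopis and Todorcevic (see \cite{DLT} and \cite[Chapter 3]{To}), if the finite sets $H_q$ grow fast enough, then every $2$-coloring of $\bigcup_k\prod_{q<k}H_q$ is constant on infinitely many levels of a subproduct whose factors have prescribed sizes. Todorcevic and Tyros \cite{TT} established the following density version. We write $\nn=\{0,1,\ldots\}$ and $\nn_+=\{1,2,\ldots\}$.

\begin{thm}[\cite{TT}]\label{main}
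For each real $0<\delta\mik1$ there is a map $V_\delta:\nn_+^{<\nn}\times\nn_+^{<\nn}\to\nn$ for which the following holds. Let $(m_q)_{q\in\nn}$ be positive integers, let $(H_q)_{q\in\nn}$ be finite sets, let $L\subseteq\nn_+$ be infinite, and suppose that
\begin{enumerate}
\item[(a)] $|H_q|\meg V_\delta\big((m_p)_{p\mik q},(|H_p|)_{p<q}\big)$ for every $q\in\nn$, and
\item[(b)] $D_k\subseteq\prod_{q<k}H_q$ and $|D_k|\meg\delta\prod_{q<k}|H_q|$ for every $k\in L$.
\end{enumerate}
Then there are sets $(I_q)_{q\in\nn}$ and an infinite set $L'\subseteq L$ such that
\begin{enumerate}
\item[(i)] $I_q$ is an $m_q$-element subset of $H_q$ for every $q\in\nn$, and
\item[(ii)] $\prod_{q<k}I_q\subseteq D_k$ for every $k\in L'$.
\end{enumerate}
\end{thm}

The proof in \cite{TT} first treats finite products. It then stabilizes dense subsets of initial products, shows by transfinite induction that certain families of finite sets of levels have arbitrarily large countable rank, and concludes by compactness. Tyros \cite{Ty} later gave a construction that avoids compactness and proves more: $L'$ contains arbitrarily long arithmetic progressions if $L$ does, and the sets $I_q$ may be taken to be, for instance, arithmetic progressions. We do not reprove these extensions. As outlined in the introduction of \cite{Ty}, on which our comparison rests, that construction again goes through an auxiliary map and preliminary results, and its threshold for $|H_q|$ is again a function of the earlier sizes $|H_p|$.

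Our proof takes one step for each coordinate. For a single level $k$, one can choose $I_0,I_1,\ldots$ in turn, keeping dense the set of common continuations into $D_k$. This is the argument of Erd\H{o}s \cite{E2} for complete partite hypergraphs, also used in \cite[Lemma 3]{TT}. The pigeonhole principle lets one do this for infinitely many $k$ at once, but each particular $k$ may be discarded before the construction reaches it. So at every step we also reserve one level, and intersect its set of continuations with all the remaining ones. This roughly squares the density, a loss that is known in advance. A reserved level needs no further attention, because (ii) holds for it automatically once the construction has passed it.

Correlating two levels is an idea from \cite[Lemma 11]{TT}, and choosing a subsequence of events with large finite intersections is in the spirit of Bergelson's intersectivity lemma \cite{Be}. What we add is the interleaving of the two choices, one level for each coordinate. It removes the need for a separate theorem on finite products, for the stabilization of dense sets, and for Ramsey's theorem, ordinal ranks and compactness. The resulting map $V_\delta$ does not depend on its second argument.

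Sections \ref{sec_def} and \ref{sec_proof} contain the whole proof. Section \ref{sec_bounds} discusses the size of $V_\delta$.

\section{The definition of the map $V_\delta$}\label{sec_def}

Our only tool is the following standard form of the double counting of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}. Variants appear in \cite{E2} and \cite[Lemma 2]{TT}.

\begin{lem}\label{average}
Let $m\in\nn_+$ and $0<\ee\mik1$. Let $(A_x)_{x\in H}$ be a finite family of events in a probability space $(\Omega,\mu)$, with $|H|\meg2m/\ee$ and with average measure at least $\ee$. Then some $m$-element set $I\subseteq H$ satisfies $\mu\big(\bigcap_{x\in I}A_x\big)\meg(\ee/2)^m$.
\end{lem}

\begin{proof}
Put $n=|H|$ and $d(\omega)=|\{x\in H:\omega\in A_x\}|$, so that $\int d\,d\mu\meg\ee n$. Write $t_+=\max(t,0)$. For a uniformly random $m$-element set $I\subseteq H$, Jensen's inequality for the convex function $t\mapsto (t_+)^m$ gives
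\[
\mathbb{E}\,\mu\Big(\bigcap_{x\in I}A_x\Big)
=\int\prod_{j<m}\frac{d-j}{n-j}\,d\mu
\meg\int\Big(\frac{(d-m)_+}{n}\Big)^m d\mu
\meg\Big(\ee-\frac mn\Big)^m\meg\Big(\frac\ee2\Big)^m.\qedhere
\]
\end{proof}

Given $\delta$ and positive integers $m_0,m_1,\ldots$, we set
\begin{equation}\label{def}
\ee_0=\delta,\qquad \ee_{q+1}=(\ee_q^2/8)^{m_q},\qquad
V_\delta\big((m_p)_{p\mik q},s\big)=\lceil 8m_q/\ee_q^2\rceil
\end{equation}
for every $q\in\nn$ and $s\in\nn_+^{<\nn}$. This makes sense because $\ee_q$ depends only on $\delta$ and $m_0,\ldots,m_{q-1}$. The values $V_\delta(\emptyset,s)$ play no role, and we set them equal to $1$.

\section{Proof of Theorem \ref{main}}\label{sec_proof}

Fix data satisfying (a) and (b). Give each space $\Omega_q=\prod_{p\meg q}H_p$ the product of the uniform probability measures, always denoted by $\mu$. All the sets that we measure depend on finitely many coordinates. For $A\subseteq\Omega_q$ and $x\in H_q$, let $A_x=\{y\in\Omega_{q+1}:x^\con y\in A\}$, where $\con$ denotes concatenation. Then $\mu(A)$ is the average of the numbers $\mu(A_x)$. For $k\in L$, let $C_k\subseteq\Omega_0$ be the set of sequences whose first $k$ terms form an element of $D_k$.

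\subsection{The inductive hypothesis}
We construct $m_q$-element sets $I_q\subseteq H_q$, infinite sets $L=L_0\supseteq L_1\supseteq\cdots$ and levels $l_q\in L_q\setminus L_{q+1}$ such that the sets
\[
E^q_k=\Big\{y\in\Omega_q:\ s^\con y\in C_{l_0}\cap\cdots\cap C_{l_{q-1}}\cap C_k\ \text{ for all }s\in\prod_{p<q}I_p\Big\}
\]
satisfy
\begin{equation}\label{hyp}
\mu(E^q_k)\meg\ee_q\quad\text{for every }k\in L_q.
\end{equation}
For $q=0$ we have $E^0_k=C_k$, so \eqref{hyp} is assumption (b).

\subsection{The inductive step}
Assume \eqref{hyp} for some $q$, and put $\eta=\ee_q^2/4$. Call two distinct levels $k,l\in L_q$ \emph{correlated} if $\mu(E^q_l\cap E^q_k)\meg\eta$. By Lemma \ref{average} with $m=2$, any $\lceil4/\ee_q\rceil$ members of $L_q$ include a correlated pair. So we may take a maximal set $F\subseteq L_q$ with no correlated pair, and $F$ is finite.

Let $k\in L_q\setminus F$. By maximality, $k$ is correlated with some $l\in F$. By (a) and \eqref{def} we have $|H_q|\meg2m_q/\eta$. Hence Lemma \ref{average}, applied to the sections of $E^q_l\cap E^q_k$, gives an $m_q$-element set $I\subseteq H_q$ with
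\begin{equation}\label{step}
\mu\Big(\bigcap_{x\in I}(E^q_l\cap E^q_k)_x\Big)\meg(\eta/2)^{m_q}=\ee_{q+1}.
\end{equation}
There are only finitely many possible pairs $(l,I)$. Therefore one of them, which we call $(l_q,I_q)$, satisfies \eqref{step} for all $k$ in an infinite set $L_{q+1}\subseteq L_q\setminus F$. For this pair, the intersection in \eqref{step} is exactly $E^{q+1}_k$. This proves \eqref{hyp} for $q+1$.

\subsection{The end of the proof}
The levels $l_j$ are distinct, so $L'=\{l_j:j\in\nn\}$ is an infinite subset of $L$. Fix $j$, and take $q>\max(j,l_j)$ and $k\in L_q$. By \eqref{hyp} there is some $y\in E^q_k$, and then $s^\con y\in C_{l_j}$ for all $s\in\prod_{p<q}I_p$. Restricting to the first $l_j$ coordinates gives $\prod_{p<l_j}I_p\subseteq D_{l_j}$. This is (ii), and Theorem \ref{main} is proved.\qed

\section{Some estimates on the map $V_\delta$}\label{sec_bounds}

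Write $M_q=\prod_{p<q}m_p$, with $M_0=1$. The bound for $|H_q|$ in \cite[Section 4]{TT} is a tower of $q+1$ exponentials. Definition \eqref{def} gives the following bound instead.

\begin{prop}\label{upper}
For every $q\in\nn$ and $s\in\nn_+^{<\nn}$,
\[
V_\delta\big((m_p)_{p\mik q},s\big)\mik m_q\,(8/\delta)^{2^{q+1}M_q}.
\]
\end{prop}

\begin{proof}
Let $u_q=8/\ee_q$. Then $u_{q+1}=8(u_q^2/8)^{m_q}\mik u_q^{2m_q}$, so $u_q\mik(8/\delta)^{2^qM_q}$ by induction. Since $u_q\meg8$, we have $\lceil8m_q/\ee_q^2\rceil=\lceil m_qu_q^2/8\rceil\mik m_qu_q^2$.
\end{proof}

For example, when $\delta=1/2$ and $m_q=2$ for all $q$, it suffices that $|H_q|\meg2^{8\cdot4^q+1}$. The usual random coloring argument of Erd\H{o}s \cite{E1} shows that two exponentials are needed.

\begin{prop}\label{lower}
Let $\delta=1/2$. Suppose that $(m_q)_q$ and $(H_q)_q$ satisfy the conclusion of Theorem \ref{main} for every infinite $L$ and every $(D_k)_{k\in L}$ as in \textup{(b)}. Then $\prod_{q<k}|H_q|^{m_q}\meg2^{M_k-1}$ for all but finitely many $k$.
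\end{prop}

\begin{proof}
Suppose that the inequality fails on an infinite set $L\subseteq\nn_+$. For $k\in L$, color $\prod_{q<k}H_q$ with two colors uniformly at random. There are fewer than $2^{M_k-1}$ subproducts $\prod_{q<k}I_q$ with $|I_q|=m_q$, and each is monochromatic with probability $2^{1-M_k}$. So some coloring has no monochromatic subproduct of this kind. Let $D_k$ be a largest color class of such a coloring. Then (b) holds, but the inclusion in (ii) fails for every $k\in L$, a contradiction.
\end{proof}

When $m_q=2$ for all $q$, this gives $\max_{q<k}|H_q|\meg2^{(2^k-1)/(2k)}$ for all large $k$.

\begin{thebibliography}{DKK}

\bibitem[Be]{Be} V. Bergelson, \emph{Sets of recurrence of $\mathbb{Z}^m$-actions and properties of sets of differences in $\mathbb{Z}^m$}, J. London Math. Soc. (2) 31 (1985), 295--304.

\bibitem[DLT]{DLT} C. A. Di Prisco, J. Llopis and S. Todorcevic, \emph{Parametrized partitions of products of finite sets}, Combinatorica 24 (2004), 209--232.

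\bibitem[DKK]{DKK} P. Dodos, V. Kanellopoulos and N. Karagiannis, \emph{A density version of the Halpern--L\"auchli theorem}, Adv. Math. 244 (2013), 955--978.

\bibitem[E1]{E1} P. Erd\H{o}s, \emph{Some remarks on the theory of graphs}, Bull. Amer. Math. Soc. 53 (1947), 292--294.

\bibitem[E2]{E2} P. Erd\H{o}s, \emph{On extremal problems of graphs and generalized graphs}, Israel J. Math. 2 (1964), 183--190.

\bibitem[FK]{FK} H. Furstenberg and Y. Katznelson, \emph{A density version of the Hales--Jewett theorem}, J. Analyse Math. 57 (1991), 64--119.

\bibitem[KST]{KST} T. K\H{o}v\'ari, V. T. S\'os and P. Tur\'an, \emph{On a problem of K. Zarankiewicz}, Colloq. Math. 3 (1954), 50--57.

\bibitem[Sz]{Sz} E. Szemer\'edi, \emph{On sets of integers containing no $k$ elements in arithmetic progression}, Acta Arith. 27 (1975), 199--245.

\bibitem[To]{To} S. Todorcevic, \emph{Introduction to Ramsey Spaces}, Annals of Mathematics Studies 174, Princeton University Press, 2010.

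\bibitem[TT]{TT} S. Todorcevic and K. Tyros, \emph{Subsets of products of finite sets of positive upper density}, J. Combin. Theory Ser. A 120 (2013), 183--193. Numbering follows arXiv:1211.3948.

\bibitem[Ty]{Ty} K. Tyros, \emph{Combinatorial structures on van der Waerden sets}, Combin. Probab. Comput. 24 (2015); arXiv:1301.4297.

\end{thebibliography}

\end{document}
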